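# Breathers, rogue waves and modulation instability of arbitrary periodic waves in the defocusing Manakov system

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Plane waves of the Manakov equations with normal dispersion are known to be modulationally unstable, and to carry breathers, when their components have a group velocity mismatch. This criterion is extended here to every smooth periodic solution, with any waveform, any evolution along the fiber and any number of components. Such a solution is exponentially unstable to some perturbation whose period is a multiple of its own if and only if it is not completely polarized. The instability is then also nonlinear, and it is realized by exact breathers. The proof rests on two facts. A sum rule equates a moment of the non-real Floquet spectrum with the unpolarized power, and the gain is shown to vanish only at isolated points of the arcs of that spectrum. Where the gain has a baseband of nonzero slope ending at a simple branch point, an exact rogue wave is obtained on the same background.

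## 1. Introduction

Rogue waves are short-lived, localized excursions of a wave field. Since their observation in optical fibers [1], they have been studied together with modulation instability (MI), which amplifies small disturbances, and with breathers, which describe the nonlinear growth and decay of one unstable mode.

A single nonlinear Schrödinger equation (NLSE) with normal dispersion has no MI. Coupled equations behave differently. For the defocusing Manakov system [2], the instability of plane waves and the associated homoclinic orbits were found by Forest, Wright and coworkers [3, 4]. Baronio et al. [5] related dark rogue waves to baseband MI. Li, Chan, Chiang and Chow [6] constructed Akhmediev breathers and black rogue waves on two plane waves of equal amplitude, and matched their range of existence with the MI band opened by a group velocity mismatch. Later studies classify the MI spectra of general plane waves [7], describe further breathers [8], and connect the instability with Whitham theory [9].

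All these results assume a plane wave background. For stationary periodic waves of integrable equations, MI can be studied through squared eigenfunctions [10], and for the focusing scalar NLSE it has been related to rogue waves [11]. For general periodic potentials, Korotyaev [12] developed the Floquet theory of the Manakov operator. He showed that its Riemann surface is two-sheeted exactly when the potential has a fixed polarization. To our knowledge, no stability criterion is available for a general periodic solution.

The goal of this work is to give one. The deciding quantity is the rank of the coherence matrix of the input, and the mismatch criterion of [6] is the plane wave case. No stationarity, finite-gap, smallness or genericity assumption is made. The construction of homoclinic orbits from Bloch functions is classical [4, 13], and the use of subharmonic Lyapunov exponents goes back to Craig and Simon [14]. The new steps are the sum rule and the proof that the gain cannot vanish along an arc.

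The main theorem and the breather formula are given in Section 2, and rogue waves in Section 3. Section 4 proves that unstable modes exist. Section 5 completes the stability classification, and Section 6 concludes.

## 2. Breathers on an arbitrary periodic background

*2.1 Formulation*

The Manakov system is $iA_z-A_{tt}+\sigma|A|^2A=0$, with $A\in\mathbb C^n$, $n\ge2$ and $\sigma>0$. Here $z$ is the distance and $t$ the retarded time. With $q=\sqrt{\sigma/2}\,A$ it becomes

$$iq_z-q_{tt}+2|q|^2q=0. \tag{1}$$

A *background* is a smooth solution on $\mathbb R^2$ such that

$$q(t+T,z)=R\,q(t,z) \tag{2}$$

for a constant unitary matrix $R$. This covers periodic solutions ($R=I$) and plane waves with arbitrary frequencies. The standard polynomial conservation laws bound the Sobolev norms over a period, so $q$, $q_t$ and $q_{tt}$ are bounded on $\mathbb R^2$. A perturbation $v$ is said to have period $kT$ if $v(t+kT)=R^kv(t)$.

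With $*$ denoting the conjugate transpose, the coherence matrix is

$$C=\lim_{N\to\infty}\frac1{NT}\int_0^{NT}qq^*\,dt . \tag{3}$$

It is independent of $z$, because $(qq^*)_z=i(qq_t^*-q_tq^*)_t$. It equals the part of $T^{-1}\int_0^Tqq^*dt$ that is block diagonal in the eigenspaces of $R$. Its range is the span of the values of $q(\cdot,z)$. Let $c_1\ge\dots\ge c_n\ge0$ be its eigenvalues. The background is *completely polarized* if $c_2=0$, that is, if $q=u(t,z)e$ with a constant unit vector $e$.

**Theorem 1.** *Let $q$ be a background.*

*(a) If $c_2>0$, there are an open interval of angles $\theta$ and a continuous gain $g(\theta)>0$ with the following property. For each such $\theta$, Eq. (1) has bounded smooth solutions $q_\varepsilon$, $\varepsilon\in\mathbb C$, with $q_0=q$ and $q_\varepsilon(t+T,z)=Rq_{\varepsilon e^{-i\theta}}(t,z)$, such that:*

1. *For $\varepsilon\neq0$, $q_\varepsilon$ approaches $q$ as $z\to-\infty$, and a solution $q_\infty$ obeying (2) as $z\to+\infty$. The error is at most $e^{-g|z|+o(z)}$, uniformly in $t$.*
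2. *The term of first order in $\varepsilon$ solves the linearized equation, and its supremum over $t$ is $e^{gz+o(z)}$.*
3. *For small $\varepsilon\ne0$, $q_\varepsilon$ is within $O(|\varepsilon|)$ of $q$ at $z=0$. At some $z=(1+o(1))g^{-1}\log(1/|\varepsilon|)$, its uniform distance from every function obeying (2) exceeds a positive constant independent of $\varepsilon$.*

*In particular, $q$ is linearly and nonlinearly unstable to perturbations of period $kT$ for every sufficiently large $k$.*

*(b) If $c_2=0$, then for every $k$ each solution of the linearized equation with period $kT$ satisfies $\|v(z)\|_{L^2}\le{\rm const}\,(1+|z|)\|v(0)\|_{H^1}$, with norms taken over one period.*

Until Section 5.2 we assume $c_2>0$. After restricting (1) to the range of $C$, we may also assume $c_n>0$. The symbol $\asymp$ means that a ratio is bounded above and below by positive constants independent of $(t,z)$.

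*2.2 Floquet multipliers*

Eq. (1) is the compatibility condition of $\Psi_t=U\Psi$ and $\Psi_z=V\Psi$, where $\Psi=(\psi_0,\psi)\in\mathbb C\times\mathbb C^n$ and

$$U=\begin{pmatrix}-i\lambda&q^*\\ q&0\end{pmatrix},\qquad V=\lambda U+i\begin{pmatrix}-|q|^2&q_t^*\\-q_t&qq^*\end{pmatrix}. \tag{4}$$

Put $J={\rm diag}(1,-I)$ and $\langle\Psi,\Phi\rangle=\Psi^*J\Phi$. For solutions $\Psi$ at $\lambda$ and $\Phi$ at $\lambda'$,

$$\langle\Psi,\Phi\rangle_t=i(\bar\lambda-\lambda')\bar\psi_0\phi_0 . \tag{5}$$

If $\lambda'=\bar\lambda$, the pairing is constant in both $t$ and $z$.

Let $\hat R={\rm diag}(1,R)$, and let $M(\lambda;t,z)$ be $\hat R^{-1}$ times the transition matrix from $t$ to $t+T$. Then

$$M_t=[U,M],\quad M_z=[V,M],\quad M(\bar\lambda)^*JM(\lambda)=J,\quad \det M=e^{-i\lambda T}/\det R. \tag{6}$$

Hence $\Delta(\lambda,\mu)=\det(\mu-M)$ is independent of $(t,z)$. Its roots $\mu$ are the *multipliers*. The curve $\Delta=0$ is invariant under $p=(\lambda,\mu)\mapsto p^*=(\bar\lambda,1/\bar\mu)$. A *Bloch solution* at $p$ is a nonzero solution of the Lax pair with $\Psi(t+T)=\mu\hat R\Psi(t)$.

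In any horizontal strip of the $\lambda$ plane, $M^{\pm1}$ are bounded. The Volterra series for $M$ and the Riemann–Lebesgue lemma give, in such a strip,

$$M={\rm diag}(e^{-i\lambda T},R^{-1})+o(1),\qquad|\lambda|\to\infty. \tag{7}$$

Write $(e^{i\beta_j},c_j)$ for the joint eigenvalues of the commuting matrices $R$ and $C$. For $n=2$ and $R=I$, related asymptotics in sectors appear in [12].

**Lemma 1.** *(i) For ${\rm Im}\,\lambda>0$ there is one multiplier with $|\mu_0|>1$. The other $n$, called inner, satisfy $|\mu_j|<1$. A Bloch solution at an inner point $p$, or at $p^*$, obeys*

$$-\langle\Psi,\Psi\rangle\asymp|\Psi|^2\asymp\int_t^{t+T}|\psi_0|^2ds. \tag{8}$$

*(ii) As $|\lambda|\to\infty$ with ${\rm Im}\,\lambda\ge1$,*

$$\mu_j=e^{-i\beta_j}\big(1-iTc_j/\lambda+O(|\lambda|^{-2})\big),\qquad \mu_0=e^{-i\lambda T}(1+o(1)). \tag{9}$$

*Moreover, inner Bloch solutions satisfy $|\psi_0|+|\psi_z|\le{\rm const}\,|\psi|/|\lambda|$.*

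*(iii) The zero set $\mathcal B$ of the discriminant of $\Delta$ with respect to $\mu$ is discrete.*

*Proof.* Integration of (5) gives, for a Bloch solution,

$$(|\mu|^2-1)\langle\Psi,\Psi\rangle=2\,{\rm Im}\,\lambda\int_t^{t+T}|\psi_0|^2ds. \tag{10}$$

The integral is positive. Otherwise $\psi_0$ would vanish for all $t$, and $\psi$ would be a constant vector orthogonal to all values of $q$, hence zero. So no multiplier is unimodular for non-real $\lambda$, and the number of inner multipliers is constant in the upper half-plane.

To count them, take $|\lambda|$ large with ${\rm Im}\,\lambda\ge1$. The relation $\psi_0=\chi\psi$ is preserved in $t$ if the row vector $\chi$ solves $\chi_t=-i\lambda\chi+q^*-\chi q\chi$. Write $\chi=q^*/(i\lambda)+q_t^*/\lambda^2+\tilde\chi$. The Riccati equation holds if

$$\tilde\chi(t)=\int_t^\infty e^{i\lambda(s-t)}\big(q_{tt}^*/\lambda^2+\chi q\chi\big)(s)\,ds .$$

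This is a contraction on a ball of radius $O(|\lambda|^{-2})$ in the supremum norm. By uniqueness, $\chi(t+T)=\chi(t)R^{-1}$, so the subspace $\psi_0=\chi\psi$ is invariant under $M$. The form $\langle\cdot,\cdot\rangle$ is negative on it, so by (10) it carries $n$ inner multipliers. The determinant in (6) then gives $|\mu_0|>1$.

On this subspace,

$$\psi_t=\big(qq^*/(i\lambda)+O(|\lambda|^{-2})\big)\psi,\qquad \psi_z=\big((\lambda q-iq_t)\chi+iqq^*\big)\psi=O(|\lambda|^{-1})\psi .$$

Thus $M$ acts there as $R^{-1}\big(I-i\lambda^{-1}\int_0^Tqq^*dt\big)+O(|\lambda|^{-2})$. A similarity $I+O(1/\lambda)$ removes the blocks that connect different eigenspaces of $R$. What remains is the normal matrix $R^{-1}(I-iTC/\lambda)$, up to $O(|\lambda|^{-2})$. The Bauer–Fike estimate and the determinant in (6) give (9).

To prove (8), first suppose that $|\psi_0(t)|\le|\Psi(t)|/2$. Then $-\langle\Psi,\Psi\rangle\ge|\Psi|^2/2$. Otherwise, since $U$ is bounded, $|\psi_0|\ge|\Psi(t)|/4$ on an interval of fixed length starting at $t$, and (10) gives the lower bound. The rest of (8) follows from (10).

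Finally, suppose that the discriminant vanishes identically. Then $\Delta=\Delta_1^2\Delta_2$, where $\Delta_1$ is monic in $\mu$, of positive degree, with entire coefficients. In the upper half-plane its roots are inner, because $\mu_0$ is simple. Their product is entire, zero-free and of exponential type, so it is the exponential of an affine function. Its modulus is below 1 in the upper half-plane and tends to 1 as $\lambda\to i\infty$. No such exponential exists. ∎

By continuity and (6), for real $\lambda$ either all multipliers are unimodular or all but one pair $\mu,1/\bar\mu$ are.

*2.3 Growth along the fiber*

Let $X$ be the set of points of the curve $\Delta=0$ at which $d\Delta\ne0$. It contains all points with $\lambda\notin\mathcal B$.

**Lemma 2.** *At $p\in X$ the Bloch solution $\Psi_p$ is unique up to a factor, and $|\Psi_p||\Psi_{p^*}|\asymp1$. The limit*

$$h(p)=\lim_{z\to\pm\infty}z^{-1}\log|\Psi_p(0,z)|$$

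*exists locally uniformly and is the same for both signs. It is harmonic on $X$, and $h(p^*)=-h(p)$. As $|\lambda|\to\infty$ with ${\rm Im}\,\lambda\ge1$,*

$$h(\lambda,\mu_j)=O(|\lambda|^{-1}),\qquad h(\lambda,\mu_0)={\rm Im}(\lambda^2)+O(|\lambda|^{-1}). \tag{11}$$

*Proof.* Let $\mathcal A$ be the adjugate matrix of $\mu-M$. We have $\Delta_\mu={\rm tr}\,\mathcal A$ and $\Delta_\lambda=-{\rm tr}(\mathcal AM_\lambda)$, and $M$, $M_\lambda$ are bounded in $(t,z)$. Therefore $\|\mathcal A\|\asymp1$, locally uniformly on $X$. The matrix $\mathcal A$ has rank one and obeys the commutator equations in (6), so it is a constant multiple of $\Psi_p\Psi_{p^*}^*J$. This proves the first sentence.

Choose $\Psi_p(0,0)$ holomorphic near a point $p_0$. By Cauchy's estimates for $\mathcal A$, the direction of $\Psi_p(0,z)$ is continuous in $p$, uniformly in $z$. Let $\ell_z$ be the unit vector along $\Psi_{p_0}(0,z)$. On a neighborhood of $p_0$ independent of $z$, the holomorphic function $\alpha_z(p)=\ell_z^*\Psi_p(0,z)$ then satisfies

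$$\tfrac12|\Psi_p(0,z)|\le|\alpha_z(p)|\le|\Psi_p(0,z)|. \tag{12}$$

The functions $z^{-1}\log|\alpha_z|$ are harmonic, and they are uniformly bounded for $|z|\ge1$ because $V$ is bounded. So every sequence with $|z|\to\infty$ has a subsequence along which the limit $h$ exists locally uniformly on $X$ and is harmonic.

Every such limit satisfies $|h|\le{\rm const}(1+|\lambda|^2)$ and $h(p^*)=-h(p)$. For $\lambda\notin\mathcal B$, the spectral projections $\mathcal A/{\rm tr}\,\mathcal A$ are bounded in $z$. Liouville's formula then shows that the $n+1$ values of $h$ add up to ${\rm Re\,tr}\,V={\rm Im}(\lambda^2)$. With Lemma 1(ii), this gives (11).

It remains to show that two such limits $h,\tilde h$ agree. The maximum of $h-\tilde h$ over the multipliers is subharmonic off $\mathcal B$ and locally bounded, so it extends subharmonically to $\mathbb C$. It grows at most quadratically. By (11) and symmetry, it tends to zero at infinity in $|{\rm Im}\,\lambda|\ge1$. The Phragmén–Lindelöf principle bounds it above in the remaining strip. A subharmonic function bounded above on $\mathbb C$ is constant, so this one is zero. Exchanging $h$ and $\tilde h$ gives $h=\tilde h$. ∎

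*2.4 The breather*

We use the standard Darboux transformation (see, e.g., [15]). Let $\Psi$ solve the Lax pair at $\lambda$, with $\eta={\rm Im}\,\lambda\neq0$ and $a=\langle\Psi,\Psi\rangle$ nowhere zero. Then $q-2\eta\psi\bar\psi_0/a$ solves (1), and its intensity is $|q|^2-(\log|a|)_{tt}$. The matrix

$$\mathcal D(\lambda')=I-\frac{2i\eta}{\lambda'-\bar\lambda}\,\frac{\Psi\Psi^*J}{a}$$

maps solutions of the old Lax pair to solutions of the new one.

Take inner points $p=(\lambda,\mu)$ and $p'=(\lambda,\mu')$ of $X$. Put $\Psi=\Psi_p$, $\Phi=\Psi_{p'^*}$ and $b=\langle\Phi,\Phi\rangle$, and suppose that $\langle\Psi,\Phi\rangle=0$. Let $\Xi(\lambda')$ be a holomorphic family of solutions with $\Xi(\bar\lambda)=\Phi$. Define

$$K=-2i\eta\,\partial_{\lambda'}\langle\Psi,\Xi(\lambda')\rangle\big|_{\lambda'=\bar\lambda},\qquad\text{so that}\quad K_t=-2\eta\bar\psi_0\phi_0$$

by (5). The limit of $\mathcal D\Xi$ at $\bar\lambda$ is $\Phi+K\Psi/a$. The residues of $\mathcal D$ applied to holomorphic families of solutions show that $\Psi/a$ also solves the new Lax pair at $\bar\lambda$.

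For a constant $\gamma$, put $L=K+\gamma$ and apply a second transformation with $\Phi+L\Psi/a$. The pairing of this vector with itself is $(|L|^2+ab)/a$, which never vanishes because $a,b<0$. The result is the smooth solution

$$\tilde q=q+2\eta\,\frac{\bar L\phi\bar\psi_0+L\psi\bar\phi_0+a\phi\bar\phi_0-b\psi\bar\psi_0}{|L|^2+ab},\qquad|\tilde q|^2=|q|^2-\big(\log(|L|^2+ab)\big)_{tt}. \tag{13}$$

By (8), $ab\asymp|\Psi|^2|\Phi|^2$. Consequently

$$|\tilde q-q|\le{\rm const}\,\frac{|\Psi||\Phi|}{|L|+|\Psi||\Phi|}. \tag{14}$$

A breather arises when $\lambda\notin\mathcal B$ and $\mu/\mu'=e^{i\theta}$ with $\theta$ real and $\theta\notin\pi\mathbb Z$. The constant $\langle\Psi,\Phi\rangle$ is multiplied by $e^{-i\theta}$ over a period, so it is indeed zero. Choose $\Xi$ to consist of Bloch solutions. Then $K(t+T)=e^{-i\theta}K(t)$, and hence

$$K=\frac{2\eta}{1-e^{-i\theta}}\int_t^{t+T}\bar\psi_0\phi_0\,ds .$$

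Let $q_\varepsilon$ be (13) with $\gamma=1/\varepsilon$, and let $q_\infty$ be (13) with $\gamma=0$. Then $q_\varepsilon(t+T)=Rq_{\varepsilon e^{-i\theta}}(t)$, and $q_\infty$ obeys (2). By Lemma 2,

$$|\Psi||\Phi|\asymp m(z):=|\Psi(0,z)||\Phi(0,z)|=e^{wz+o(z)},\qquad w=h(\lambda,\mu)-h(\lambda,\mu'). \tag{15}$$

Since $|K|\le{\rm const}\,m$, Eq. (13) gives

$$q_\varepsilon=q+v_\varepsilon+O(|\varepsilon|^2m^2),\qquad v_\varepsilon=2\eta(\varepsilon\phi\bar\psi_0+\bar\varepsilon\psi\bar\phi_0), \tag{16}$$

when $|\varepsilon|m$ is small, and

$$q_\varepsilon=q_\infty+O\big(1/(|\varepsilon|m)\big) \tag{17}$$

when it is large.

The family $q_\varepsilon$ is smooth at $\varepsilon=0$, so $v_\varepsilon$ solves the linearized equation. The cross term in $|v_\varepsilon|^2$ is multiplied by $e^{\pm2i\theta}\ne1$ over a period, so its mean over $t$ is zero. Eq. (8), which also gives $|\phi|^2\ge|\Phi|^2/2$, therefore yields

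$$\sup_t|v_\varepsilon|\asymp|\varepsilon|\,m(z). \tag{18}$$

The gain of this mode is thus $|w|$. Section 4 shows that such pairs $\mu,\mu'$ exist with $w\neq0$.

## 3. Rogue waves

The long wave limit corresponds to the merging of $\mu$ and $\mu'$. Let $\lambda$, with $\eta={\rm Im}\,\lambda>0$, be a simple zero of the discriminant. Exactly two inner multipliers meet there, at a square-root branch point $p=(\lambda,\mu)\in X$.

Near $p^*$, parametrize $X$ by $\kappa$, with spectral parameter $\bar\lambda+\kappa^2$, multiplier $e^{TP(\kappa)}$ and $h={\rm Re}\,H(\kappa)$. Here $P$ and $H$ are holomorphic, and $P'(0)\ne0$. The two multipliers have equal moduli on the arc $P(\kappa)-P(-\kappa)=i\theta/T$. On this arc and on its mirror image, the gain is

$$\big|{\rm Re}\big(H(\kappa)-H(-\kappa)\big)\big|=\Big|{\rm Im}\frac{H'(0)}{P'(0)}\Big|\frac{|\theta|}{T}+O(|\theta|^3). \tag{19}$$

**Theorem 2.** *If the baseband slope in (19) is nonzero, then (1) has a smooth solution $\tilde q\not\equiv q$ with $|\tilde q-q|\le{\rm const}/(1+|t|+|z|)$.*

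*Proof.* Put $\Psi=\Psi_p$. Let $\Phi(\kappa)$ be a holomorphic family of Bloch solutions near $p^*$, and put $\Phi=\Phi(0)$. Lemma 2 gives $|\Psi||\Phi|\asymp1$.

The derivative $\Phi'(0)$ also solves the Lax pair at $\bar\lambda$. Together with $\Phi$ it spans a Jordan block of $M(\bar\lambda)$ of size two, whose left eigenvector is $\Psi^*J$. This left eigenvector annihilates $\Phi$ but not $\Phi'(0)$. Hence

$$\langle\Psi,\Phi(\kappa)\rangle=c_*\kappa+\Omega(t,z)\kappa^2+O(\kappa^3),$$

with a constant $c_*\ne0$. We may therefore use (13) with $\Xi(\bar\lambda+\kappa^2)=\frac12(\Phi(\kappa)+\Phi(-\kappa))$, for which $K=-2i\eta\Omega$.

Over a period the pairing is multiplied by $e^{T(P(\kappa)-P(0))}$. Thus $\Omega(t+T,z)=\Omega(t,z)+c_*TP'(0)$. Also, $\Omega_t$ is bounded.

At $t=0$, use (12) near $p^*$ to write the pairing as $\kappa\,\alpha_z(\kappa)f_z(\kappa)$. Cauchy's estimates give $|f_z'(0)|\le{\rm const}|\Psi|$. Since $\alpha_z(0)f_z(0)=c_*$,

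$$\Omega(0,z)=c_*\,\alpha_z'(0)/\alpha_z(0)+O(1).$$

The harmonic functions $z^{-1}\log|\alpha_z|$ converge locally uniformly to ${\rm Re}\,H$, so their derivatives converge too. Altogether,

$$K=-2i\eta c_*\big(P'(0)t+H'(0)z\big)+o(|z|)+O(1).$$

By hypothesis, $P'(0)$ and $H'(0)$ are linearly independent over $\mathbb R$. So $|K|$ is bounded below by a positive multiple of $|t|+|z|$ outside a compact set, and (14) gives the decay.

Finally, $\log(|L|^2+ab)$ grows like $2\log|t|$ at fixed $z$, so it is not affine in $t$. The second formula in (13) then shows that $\tilde q\not\equiv q$. ∎

## 4. Modulation instability

*4.1 A sum rule*

Let $\Gamma$ consist of the arcs in the upper half-plane on which two inner multipliers have equal moduli and a nonconstant ratio $e^{i\theta}$. An arc is counted once for each unordered pair of multipliers with this property.

**Theorem 3.**

$$\int_\Gamma{\rm Im}\,\lambda\;|d\theta|=\pi T\sum_{i<j}\min(c_i,c_j). \tag{20}$$

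For two components the right side is $\frac\pi2T(c_1+c_2)(1-\mathcal P)$, where $\mathcal P=(c_1-c_2)/(c_1+c_2)$ is the degree of polarization.

*Proof.* For the inner multipliers put $\delta_j=-\log|\mu_j|$, and define

$$S(\lambda)=\sum_{i<j}\min(\delta_i,\delta_j).$$

This function is nonnegative, bounded and continuous on the closed upper half-plane. It vanishes on the real axis, where at most one $\delta_j$ is nonzero.

Off $\mathcal B$, each term is locally a minimum of two harmonic functions. Its distributional Laplacian is $-|\nabla(\delta_i-\delta_j)|$ times arc length on $\delta_i=\delta_j$. By the Cauchy–Riemann equations this equals $-|d\theta|$. The points of $\mathcal B$ are removable and carry no mass, because $S$ is bounded.

Thus $S$ is superharmonic. Its greatest harmonic minorant is bounded and has zero boundary values, so it is zero. The Riesz representation theorem [16] gives

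$$S(\lambda)=\frac1{2\pi}\int_\Gamma\log\Big|\frac{\lambda-\bar\lambda'}{\lambda-\lambda'}\Big|\,|d\theta(\lambda')| .$$

Integration along the horizontal line at height $y$ yields

$$\int_{\mathbb R}S(x+iy)\,dx=\int_\Gamma\min(y,{\rm Im}\,\lambda')\,|d\theta| .$$

By (9), $\delta_j=Tc_j\,y/|\lambda|^2+O(|\lambda|^{-2})$ on that line, uniformly for large $y$. The left side is therefore $\pi T\sum_{i<j}\min(c_i,c_j)+O(1/y)$. Monotone convergence as $y\to\infty$ proves (20). ∎

In particular, when $c_2>0$ the set $\Gamma$ contains an analytic arc that avoids $\mathcal B$ and is parametrized by $\theta$.

*4.2 The gain cannot vanish along an arc*

**Theorem 4.** *On every such arc, the function $w$ in (15) has only isolated zeros.*

*Proof.* Let $Y$ be the Riemann surface of triples $y=(\lambda,\mu,\mu')$, where $\lambda\notin\mathcal B$ and $\mu\neq\mu'$ are any two multipliers. On $Y$, the ratio $\zeta=\mu/\mu'$ is holomorphic and $w=h(\lambda,\mu)-h(\lambda,\mu')$ is harmonic. The reflection $y^*=(\bar\lambda,1/\bar\mu,1/\bar\mu')$ sends $\zeta$ to $1/\bar\zeta$ and $w$ to $-w$.

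Since $w$ is real analytic on the arc, it is enough to derive a contradiction from $w\equiv0$ there.

*Step 1: two branches with the same $w$.* Call a complex number exceptional if it is a ratio of multipliers at a point of $\mathcal B$, or a critical value of $\zeta$ on a component of $Y$ where $\zeta$ is nonconstant. There are countably many exceptional numbers. Choose a point of the arc whose angle $\theta$ satisfies the following conditions:

- the ray $\{re^{i\theta}:r\ge1\}$ contains no exceptional number;
- $2\theta\not\equiv\beta_j-\beta_l\pmod{2\pi}$ for all $j,l$, and in particular $\theta\notin\pi\mathbb Z$.

Let $y_1(\zeta)$ be the local inverse of $\zeta$ at this point. Then $y_2(\zeta)=y_1(1/\bar\zeta)^*$ is a second holomorphic local inverse. The harmonic function $w(y_1(\zeta))$ vanishes on an arc of the unit circle. Schwarz reflection gives, near $e^{i\theta}$,

$$w(y_1(\zeta))=-w(y_1(1/\bar\zeta))=w(y_2(\zeta)). \tag{21}$$

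*Step 2: both branches continue along the whole ray.* Suppose that one of them stops at a finite radius $r_*>1$, and put $\zeta_*=r_*e^{i\theta}$. Every finite cluster point of $\lambda(r)$ as $r\to r_*$ is a zero of the entire function $\prod_{i\ne j}(\mu_i-\zeta_*\mu_j)$, where the product runs over all $n+1$ multipliers. This function is not identically zero, by (9). The cluster set on the Riemann sphere is connected, so $\lambda(r)$ tends either to a finite point or to infinity.

In the first case the two multipliers converge as well. Since $\zeta_*$ is not exceptional, the limit lies in $Y$ and is not critical. The branch therefore continues, a contradiction.

In the second case, (9) and its reflection show that ${\rm Im}\,\lambda$ stays bounded, because $1<|\zeta_*|<\infty$. By (7), one of the two multipliers is then $e^{-i\lambda T}+o(1)$ and the other is $e^{-i\beta_j}+o(1)$ for some $j$. Hence $e^{-i\lambda T}$ approaches a finite subset of $\mathbb C\setminus\{0\}$. This is impossible, because ${\rm Re}\,\lambda$ is continuous and unbounded along the path.

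Both branches thus exist for all $r\ge1$. By real analyticity, (21) holds on the whole ray.

*Step 3: the branches end in opposite half-planes.* We claim that $|\mu\mu'|\ne1$ along either branch for $r>1$. Otherwise $|\mu|>1>|\mu'|$, and there are three cases.

- If ${\rm Im}\,\lambda>0$, then $\mu=\mu_0$, and $|\mu\mu'|\ge|\det M|>1$.
- If ${\rm Im}\,\lambda<0$, reflection gives $|\mu\mu'|<1$.
- If $\lambda$ is real, then $\mu'=1/\bar\mu$. So $\zeta=|\mu|^2$ is positive, contrary to the choice of $\theta$.

This proves the claim. At $r=1$ both multipliers of $y_1$ are inner. Therefore $|\mu\mu'|<1$ along all of $y_1$, and $|\mu\mu'|>1$ along all of $y_2$.

As $r\to\infty$ we have $|{\rm Im}\,\lambda|\to\infty$, because $M^{\pm1}$ are bounded in strips. A branch ending in the upper half-plane must have $\mu=\mu_0$ by (9), and hence $|\mu\mu'|>1$. The reverse inequality holds for a branch ending in the lower half-plane. So $y_2$ ends in the upper half-plane and $y_1$ in the lower one.

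*Step 4: the two ends are incompatible.* Along $y_2$, Eq. (9) gives $re^{i\theta}=e^{-i\lambda T+i\beta_j}(1+o(1))$. Hence $\log r=T\,{\rm Im}\,\lambda+o(1)$. By continuity, $T\,{\rm Re}\,\lambda$ converges to a number congruent to $\beta_j-\theta$ modulo $2\pi$, for some $j$. By (11), $w=2\,{\rm Re}\,\lambda\,{\rm Im}\,\lambda+o(1)$, so

$$\lim_{r\to\infty}\frac{T^2w(y_2)}{2\log r}\equiv\beta_j-\theta\pmod{2\pi}.$$

For $y_1=(\lambda,\mu,\mu')$, pass to $(\bar\lambda,1/\bar\mu',1/\bar\mu)$. This path ends in the upper half-plane. It has the ratio $re^{-i\theta}$ and the same value of $w$ as $y_1$. The same calculation gives, for some $l$,

$$\lim_{r\to\infty}\frac{T^2w(y_1)}{2\log r}\equiv\beta_l+\theta\pmod{2\pi}.$$

By (21) the two limits are equal. Thus $2\theta\equiv\beta_j-\beta_l$, which was excluded in Step 1. ∎

## 5. Stability of the background

*5.1 Partially polarized waves*

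We now prove Theorem 1(a). Theorems 3 and 4 provide an arc on which $w\ne0$ and $\theta\notin\pi\mathbb Z$. Exchanging $\mu$ and $\mu'$ if necessary, we may take $g=w>0$. Statements 1 and 2 follow from (15)–(18).

For statement 3, consider

$$D(z)=\sup_t|q_\varepsilon(t+T,z)-Rq_\varepsilon(t,z)|.$$

The distance from $q_\varepsilon$ to any function obeying (2) is at least $D/2$. By (16), the difference inside the supremum equals $Rv_{\varepsilon(e^{-i\theta}-1)}+O(|\varepsilon|^2m^2)$. Eq. (18) then gives

$$D\ge d_1|\varepsilon|m-d_2|\varepsilon|^2m^2$$

for small $|\varepsilon|m$, with positive constants $d_1,d_2$.

Fix a small $\delta<d_1/(2d_2)$. By (15), the quantity $|\varepsilon|m(z)$ first reaches $\delta$ at $z=(1+o(1))g^{-1}\log(1/|\varepsilon|)$. At that distance $D\ge d_1\delta/2$.

For every sufficiently large $k$, the interval of angles contains a multiple of $2\pi/k$. The corresponding $q_\varepsilon$ and $v_\varepsilon$ have period $kT$. ∎

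*5.2 Completely polarized waves*

To prove Theorem 1(b), let $q=ue$. The linearized equation is

$$iv_z-v_{tt}+2|q|^2v+4\,{\rm Re}(q^*v)\,q=0 .$$

The part of $v$ orthogonal to $e$ solves a Schrödinger equation with the real potential $2|u|^2$, so its $L^2$ norm is conserved. The part parallel to $e$ solves the linearized scalar defocusing NLSE. After a Galilean boost, both $u$ and this part are periodic on a circle of length $kT$.

We use the global Birkhoff coordinates of Grébert and Kappeler [17] on that circle. Let $h^N$ denote the sequences with $\sum(1+l^2)^N|x_l|^2<\infty$. The coordinates form a real analytic diffeomorphism $H^1\to h^1$, which maps $H^3$ onto $h^3$. The Hamiltonian is a real analytic function of the actions $I_l=|x_l|^2/2$, in the norm $\sum(1+l^2)|I_l|$. The flow is $x_l\mapsto e^{i\omega_lz}x_l$, where the $\omega_l$ are, up to sign, its partial derivatives.

The orbit of $u$ lies on a compact torus in $h^1$. The differentials of the coordinate map and of its inverse are therefore bounded along the orbit. The linearized flow is

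$$\delta x_l\mapsto e^{i\omega_lz}(\delta x_l+izx_l\,\delta\omega_l).$$

The Hessian of the Hamiltonian is a bounded bilinear form, so $|\delta\omega_l|\le{\rm const}(1+l^2)\|\delta x\|_{h^1}$. Since $x\in h^3$, the $h^1$ norm of the perturbation grows at most linearly. ∎

*5.3 Examples*

The input considered in [6] is $A=\rho(1,e^{ist})$. Its coherence matrix has rank one for $s=0$ and equals $\frac12\sigma\rho^2I$ for $s\ne0$. Theorem 1 therefore recovers the mismatch criterion.

For $s\neq0$ the multipliers are $e^{i\xi T}$, where

$$\lambda=-\xi-\tfrac12\sigma\rho^2\big(\xi^{-1}+(\xi+s)^{-1}\big),\qquad h={\rm Im}(\xi^2).$$

Two roots $\xi,\xi'$ that differ by a real frequency $\omega$ have the gain $|\omega\,{\rm Im}\,x|$, where $x=\xi+\xi'+s$ satisfies

$$x^2=\omega^2+s^2+2\sigma\rho^2\pm2\sqrt{\omega^2s^2+2s^2\sigma\rho^2+\sigma^2\rho^4}.$$

This agrees with the gain calculated in [6].

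A mismatch of the carriers is not needed, however. Take the input $A=\rho(1+\nu\cos t,\,1)$ with real $\nu\ne0$. Then

$$C=\frac{\sigma\rho^2}{2}\begin{pmatrix}1+\nu^2/2&1\\1&1\end{pmatrix}$$

has rank two. The resulting solution is unstable and carries breathers, however weak the modulation is.

## 6. Discussions and conclusions

In the defocusing Manakov system, the link between MI and breathers is not confined to plane waves. Among all smooth periodic solutions, exponential instability to subharmonic perturbations occurs exactly when the coherence matrix has rank at least two. This condition is checked on the input alone. Since the inputs of rank at most one form a closed, nowhere dense set, stability is exceptional.

The sum rule (20) measures the non-real Floquet spectrum by the unpolarized power. Theorem 4 shows that all but countably many points of that spectrum give growing modes, each of which saturates through the breather (13).

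Two questions remain open. First, the argument gives no lower bound for the gain in terms of the degree of polarization. Second, Theorem 2 is a sufficient condition for rogue waves on a periodic background, and its necessity is not proved here.
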